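# Almost periodic infinitely divisible processes are the uniform limits of shot noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berger and Mohamed characterized the infinitely divisible processes with almost periodic finite-dimensional laws through their characteristic triplets. We strengthen their theorem to an analogue of Bohr's approximation theorem, with no additional hypothesis. These processes are exactly the limits in law, uniformly over time shifts, of shot noises with one smooth, compactly supported response function and a trigonometric polynomial rate. We also weaken the triplet conditions, prove a path-space version, treat arbitrary Lévy drivers, and give a version without infinite divisibility. Finally, we answer a question of Berger and Mohamed on Ornstein–Uhlenbeck equations.

## 1. Known and new results

Processes are real valued and indexed by $\mathbb R$. For a finite nonempty $S\subset\mathbb R$, put $X_{t+S}=(X_{t+s})_{s\in S}$. The process $X$ is *almost periodic stationary* (APS) if $t\mapsto\mathcal L(X_{t+S})$ is almost periodic for every $S$. It is *infinitely divisible* (ID) if all these laws are. In that case $\Psi^S_t$ and $\nu^S_t$ denote the characteristic exponent and Lévy measure of $X_{t+S}$.

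### Previous work

The main theorem of Berger and Mohamed [BM, Theorem 3.1] says that, for an ID process, each of the following is equivalent to being APS.

- For all $S$ and $k$, the map $t\mapsto\Psi^S_t$ is almost periodic in $C([-k,k]^S)$.
- For all $S$, the drift, the modified Gaussian covariance and the finite measure $(|x|^3\wedge1)\nu^S_t(dx)$ are almost periodic in $t$.

They also give a sufficient condition for a Lévy integral $\int f(t,x)L(dx)$ to be APS [BM, Corollary 4.6]. I know of no later sharpening of these results. The sequel [BS] concerns random sampling.

Two earlier results are related to ours. Hurd [H] represented a class of second-order processes, the almost periodically unitary ones, as $U(t)P(t)$ with $U$ a unitary group and $P$ almost periodic. Bickel and Bühlmann [BB] found the closure of the stationary discrete-time linear processes when the innovation law may vary. It contains Poisson sums of independent copies of a stationary process.

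### Definitions

Fix a subgroup $M\subset\mathbb R$ of frequencies. An *$M$-polynomial* is a real trigonometric polynomial with frequencies in $M$. Let $K$ be the compact dual of the discrete group $M$. The homomorphism $\iota:\mathbb R\to K$, $\iota(t)(\lambda)=e^{i\lambda t}$, has dense range.

A map from $\mathbb R$ to a complete metric space is *$M$-a.p.* if it equals $\tilde f\circ\iota$ for a continuous $\tilde f$ on $K$. This defines *$M$-APS* processes. The choices $M=\mathbb R$, $M=\lambda\mathbb Z$ and $M=\{0\}$ give the APS, the periodically stationary and the stationary processes.

Give $\mathbb R^S$ the maximum norm. Let $\beta$ be the bounded Lipschitz distance between laws, with test functions that are $1$-Lipschitz and bounded by $1$. Put
$$d_S(X,Y)=\sup_{t\in\mathbb R}\beta\big(\mathcal L(X_{t+S}),\mathcal L(Y_{t+S})\big).$$
We call $X$ a *uniform limit* of a class of processes if, for every $S$ and $\varepsilon>0$, the class contains a $Y$ with $d_S(X,Y)<\varepsilon$.

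An *$M$-shot noise* is a process
$$Y_t=\sum_{x\in\Pi}g(t-x),$$
where $g\in C_c^\infty(\mathbb R)$ and $\Pi$ is a Poisson process on $\mathbb R$ whose rate is a strictly positive $M$-polynomial. Unlike the series representations of general ID processes (see [YK]), it has no random marks.

For triplets we apply the truncation $\kappa(x)=\max(-1,\min(x,1))$ coordinatewise. Let $\gamma(t)$ and $\nu_t$ be the drift and Lévy measure of $X_t$. Let $A(t,t')$ and $\nu_{t,t'}$ be the Gaussian covariance and joint Lévy measure of $X_t$ and $X_{t'}$. Put
$$Q(t,t')=A(t,t')+\int\kappa(x)\kappa(y)\,\nu_{t,t'}(dx,dy).$$
We use the one-dimensional tail condition
$$\lim_{R\to\infty}\sup_t\nu_t(|x|>R)=0.\tag{T}$$

### Results

**Theorem 1.** For any process $X$, the following are equivalent.

- **(a)** $X$ is ID and $M$-APS.
- **(b)** $X$ is ID, (T) holds, and $t\mapsto\Psi_t^S(z)$ is $M$-a.p. for each $S$ and each $z\in\mathbb Q^S$.
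- **(c)** $X$ is ID, (T) holds, and the scalar functions $\gamma(t)$, $Q(t,t+s)$ and $\int f\,d\nu^S_t$ are $M$-a.p. in $t$ for all $s$, $S$ and $f\in C_c(\mathbb R^S\setminus\{0\})$.
- **(d)** $X$ is a uniform limit of $M$-shot noises.
- **(e)** $X$ is a uniform limit of finite sums $\sum_jp_j(t)\sum_{x\in\Pi}g_j(t-x)$, where the $p_j$ are $M$-polynomials, $g_j\in C_c^\infty$, and $\Pi$ is a Poisson process of rate one.

For $M=\mathbb R$, condition (T) cannot be omitted from (b) or from (c).

The main new assertions are (d) and (e). They need no moment, measurability or stochastic continuity assumption, and $X$ may have a Gaussian part. Conditions (b) and (c) are easier refinements of those in [BM], replacing function-valued and measure-valued conditions by scalar ones.

For a process with continuous paths, regard $X_{t+[0,T]}$ as a random element of $C[0,T]$, and define $d_T$ in the same way as $d_S$. Call $X$ *$M$-APS in path law* if $t\mapsto\mathcal L(X_{t+[0,T]})$ is $M$-a.p. for every $T$. For $M=\mathbb R$ this is almost periodicity in distribution, as in [BMR].

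**Theorem 2.** A process $X$ with continuous paths is ID and $M$-APS in path law if and only if there is a sequence of $M$-shot noises $Y^n$ with $d_T(X,Y^n)\to0$ for every $T$.

In particular, every continuous stationary ID process is a weak limit in $C(\mathbb R)$ of shot noises with constant rate.

Next, let $L$ be a Lévy basis on $\mathbb R$ with exponent $\psi$. For bounded continuous $\rho\ge0$, let $L^\rho$ be the same noise run at rate $\rho$. Thus, for bounded Borel $f$ with compact support [RR],
$$E\exp\Big(i\int f\,dL^\rho\Big)=\exp\int\psi(f(x))\rho(x)\,dx.\tag{1}$$
Let $\mathcal C_L$ be the weak closure, in each dimension, of the laws whose exponents are finite sums $\sum_kc_k\psi(\langle v_k,z\rangle)$ with $c_k\ge0$.

**Theorem 3.** For any process $X$, the following are equivalent.

- **(i)** $X$ is $M$-APS and its finite-dimensional laws belong to $\mathcal C_L$.
- **(ii)** $X$ is a uniform limit of processes $\int g(t-x)L^\rho(dx)$, with $g\in C_c^\infty$ and $\rho$ a strictly positive $M$-polynomial.
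- **(iii)** $X$ is a uniform limit of finite sums $\sum_jp_j(t)\int g_j(t-x)L(dx)$, with $M$-polynomials $p_j$ and $g_j\in C_c^\infty$.

Moreover, $\mathcal C_L$ consists of all ID laws if and only if $a_nL([0,c_n])-b_n$ converges in law to Poisson$(1)$ for some $a_n,b_n\in\mathbb R$ and $c_n>0$.

Every integral process $\int f(t,x)L(dx)$ has its finite-dimensional laws in $\mathcal C_L$, since it is a limit of integrals of simple functions. The kernels in (iii) satisfy the hypotheses of [BM, Corollary 4.6] with $s_1(\tau)=s_2(\tau)=\tau$. So that sufficient condition is also necessary up to uniform limits.

**Theorem 4.** An arbitrary process is $M$-APS if and only if it is a uniform limit of finite sums $\sum_jp_j(t)Z^j_t$, where the $p_j$ are $M$-polynomials and the vector process $(Z^j)_j$ is strictly stationary and $m$-dependent for some $m<\infty$.

The last result settles the mean-zero case left open in [BM, Remark 6.3].

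**Theorem 5.** Let $\mu$ be almost periodic with mean zero, and let $L$ be a Lévy process that is not identically zero. Then no solution of $dX_t=\mu(t)X_t\,dt+dL_t$, adapted or not, has $\{X_t:t\ge0\}$ tight. In particular, there is no APS solution.

## 2. Preliminaries

An $M$-a.p. map is uniformly continuous and has relatively compact range. The property is preserved by translations, uniform limits, and composition with maps continuous on the closure of the range. By Stone–Weierstrass, an $M$-a.p. map into a real Banach space is a uniform limit of finite sums $\sum_jp_j(t)x_j$ with $M$-polynomials $p_j$. A nonnegative $M$-a.p. function is a uniform limit of nonnegative $M$-polynomials. We need two further facts.

**(P1)** If $f$ is $M$-a.p. and $\eta>0$, there are finitely many times $y_j$ and $M$-a.p. functions $\chi_j\ge0$ with sum $1$ such that $d(f(y),f(y_j))<\eta$ whenever $\chi_j(y)>0$.

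To see this, choose an $\eta/2$-net $\{f(y_j)\}$ of the range and normalize the functions $(\eta-d(f(y),f(y_j)))^+$.

**(P2)** Suppose $f$ takes values in a compact metric space $E$, and $\phi\circ f$ is $M$-a.p. for all $\phi$ in a family $\Phi\subset C(E)$ that separates points. Then $f$ is $M$-a.p.

Indeed, $\Phi$ embeds $E$ as a closed subset of $\mathbb C^\Phi$. The coordinatewise extension of $f$ to $K$ is continuous, and by density it takes values in that subset.

We use these standard facts about ID laws.

- They form a weakly closed set, on which weak convergence is equivalent to locally uniform convergence of exponents [S, Lemmas 7.7 and 7.8].
- Compound Poisson laws are dense among them [S, Corollary 8.8]. Hence so are those with finitely supported Lévy measure.
- For a continuous truncation, the drift and modified Gaussian covariance depend continuously on the law. So does $\int f\,d\nu$ for bounded continuous $f$ vanishing near $0$ [JS, Theorem VII.2.9].

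**Lemma 6.** Let $\mathcal K$ be a relatively compact set of ID laws on $\mathbb R^S$, and let $\varepsilon>0$. There are $R,\eta>0$ such that $\beta(\mu,\mu')<\varepsilon$ whenever $\mu\in\mathcal K$, $\mu'$ is ID, and their exponents differ by at most $\eta$ on $\{|z|\le R\}$.

*Proof.* Otherwise take counterexamples $\mu_n,\mu_n'$ for $R=n$ and $\eta=1/n$. Along a subsequence $\mu_n$ converges. The exponents show that $\mu_n'$ has the same limit, a contradiction. ∎

## 3. The scalar criteria in Theorem 1

Assume (a). The functions listed in (b) and (c) are continuous functions of the finite-dimensional laws, so they are $M$-a.p. The continuous functionals $\int\min(1,(|x|/R-1)^+)\,d\nu$ decrease to $0$ as $R\to\infty$. Dini's theorem on the compact closure of $\{\mathcal L(X_t)\}$ gives (T).

Assume (b) or (c), and let $\Psi_t$ be the exponent of $X_t$. We claim that $\gamma(t)$ and $Q(t,t)$ are bounded. Under (c) this is immediate. Under (b), choose $R\ge1$ with $\sup_t\nu_t(|x|>R)\le1$, and a rational $z\in(0,1/R]$. Since $1-\cos y\ge y^2/3$ for $|y|\le1$,
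$$-\operatorname{Re}\Psi_t(z)\ge\tfrac13z^2\big(Q(t,t)-1\big).$$
So $Q(t,t)$ is bounded. The quantity $|\Psi_t(z)-i\gamma(t)z|$ is at most a constant multiple of $Q(t,t)$, so $\gamma$ is bounded too.

For all $R\ge1$ and $|z|\le1$, the Lévy–Khintchine formula gives
$$|\Psi_t(z)|\le|z|\big(|\gamma(t)|+(R+1)Q(t,t)\big)+3\nu_t(|x|>R).$$
By (T), the characteristic functions of the $X_t$ are equicontinuous at $0$. Hence $\{X_t\}_t$ is tight, and so is $\{X_{t+S}\}_t$ for each $S$. On the compact closure of these laws, the functionals in (b) are continuous and separate points. The same holds for those in (c), since they determine the triplet. Now (P2) gives (a).

To see that (T) is needed, let $P$ be a Poisson$(1)$ variable.

- For $X_t=tP$, each function $\Psi^S_t(z)=\exp(i\sum_sz_s(t+s))-1$ is periodic in $t$.
- For $X_t=P/q(t)$ with $q(t)=2+\cos t+\cos(\sqrt2t)$, we have $q>0$ and $\inf q=0$. Each function in (c) extends to a continuous function of finitely many values $q(t+s)\in[0,4]$, so it is almost periodic.

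Neither process is tight, so neither is APS.

## 4. Two approximation lemmas

Fix $S$. The group $\Gamma$ generated by $S$ is isomorphic to some $\mathbb Z^r$. For a cube $F\subset\Gamma$, put
$$U=F-S,\qquad U_0=\{u:u+S\subset F\}.$$
Then $U_0\subset U$ and $|U_0|\le|F|\le|U|$. As the cube grows,
$$|U\setminus U_0|/|F|\to0.\tag{2}$$
The first lemma applies Følner averaging to characteristic exponents.

**Lemma 7.** Let $X$ satisfy Theorem 3(i), and let $R,\eta>0$. There are a cube $F$, finitely many functions $v_k:\mathbb R\to\mathbb R$ vanishing off $F$, and nonnegative $M$-polynomials $a_k$ such that
$$\Phi_t(z)=\sum_k\sum_{u\in U}a_k(t-u)\,\psi(w_{k,u}(z)),\qquad w_{k,u}(z)=\sum_{s\in S}z_sv_k(s+u),\tag{3}$$
satisfies $|\Psi^S_t(z)-\Phi_t(z)|\le\eta$ for all $t$ and all $|z|\le R$.

*Proof.* Put $B=\sup_t\sup_{|z|\le R}|\Psi_t^S(z)|$. This is finite and does not depend on $F$.

For $u\in U$, define $z^u\in\mathbb R^F$ by $z^u_x=z_{x-u}$ if $x-u\in S$, and $z^u_x=0$ otherwise. Then $|z^u|\le|z|$ and
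$$\langle z^u,X_{t-u+F}\rangle=\sum_{s\in S:\ s+u\in F}z_sX_{t+s}.$$
Thus $\Psi^F_{t-u}(z^u)$ is the value of $\Psi^S_t$ at a vector obtained from $z$ by setting some coordinates to zero. For $|z|\le R$ its modulus is at most $B$. If $u\in U_0$, it equals $\Psi^S_t(z)$. Therefore
$$\Big|\Psi^S_t(z)-\frac1{|F|}\sum_{u\in U}\Psi^F_{t-u}(z^u)\Big|\le2B\frac{|U\setminus U_0|}{|F|}.\tag{4}$$
By (2), we can fix $F$ so that the right side is at most $\eta/2$ and $|U|\le2|F|$.

Apply (P1) to $y\mapsto\Psi^F_y$, viewed in $C(\{|\zeta|\le R\})$. Approximate each of the finitely many $\Psi^F_{y_j}$ as in the definition of $\mathcal C_L$, and each $\chi_j$ by a nonnegative $M$-polynomial. This gives vectors $v_k\in\mathbb R^F$ and nonnegative $M$-polynomials $a_k$ with
$$\Big|\Psi^F_y(\zeta)-|F|\sum_ka_k(y)\psi(\langle v_k,\zeta\rangle)\Big|\le\eta/4\qquad(y\in\mathbb R,\ |\zeta|\le R).$$
Extend $v_k$ by zero, so that $\langle v_k,z^u\rangle=w_{k,u}(z)$. Substituting in (4) adds an error of at most $\eta/2$. ∎

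The second lemma lets one rate function imitate many. We will combine it with a long filter driven by rare impulses, in the spirit of [BB].

**Lemma 8.** Let $b_1,\dots,b_N\ge0$ be $M$-a.p., and let $\eta,D>0$. There are a strictly positive $M$-polynomial $\rho$ and disjoint finite sets $E_1,\dots,E_N\subset\mathbb R$ such that distinct points of $\bigcup_kE_k$ are more than $D$ apart and
$$\sup_t\Big|b_k(t)-\sum_{r\in E_k}\rho(t-r)\Big|<\eta\qquad(1\le k\le N).$$

*Proof.* Regard the $b_k$ as elements of $C(K)$. Take a nonnegative continuous approximate identity on $K$ and apply Stone–Weierstrass. This gives a strictly positive trigonometric polynomial $\sigma$ on $K$ with $\|b_k-b_k*\sigma\|_\infty<\eta/3$ for all $k$.

The convolution is the $C(K)$-valued Haar integral $\int_Kb_k(\theta)\sigma(\cdot-\theta)\,d\theta$. It is therefore within $\eta/3$ of a finite combination of translates of $\sigma$ with nonnegative rational coefficients. Let $n$ be a common denominator for all $k$, and put $\rho=\sigma/n$. Allowing repetitions, we get points $\theta_{kj}\in K$ with
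$$\Big\|b_k-\sum_j\rho(\cdot-\theta_{kj})\Big\|_\infty<2\eta/3.$$

The closure of $\iota([0,\infty))$ is a closed subsemigroup of a compact group. It is therefore a subgroup, and so equals $K$. Hence $\iota([T,\infty))$ is dense for every $T$. We may thus replace the $\theta_{kj}$, one after another, by arbitrarily close points $\iota(r_{kj})$, each $r_{kj}$ exceeding the preceding one by more than $D$. Put $E_k=\{r_{kj}\}_j$. ∎

## 5. Proof of Theorem 3 and the rest of Theorem 1

### (ii) or (iii) implies (i)

Riemann sums in (1) show that both kinds of approximants have their finite-dimensional laws in $\mathcal C_L$.

A process in (ii) has, at the times $t+S$, the exponent
$$\int\psi\Big(\sum_sz_sg(s+y)\Big)\rho(t-y)\,dy.\tag{5}$$
This extends continuously from $\iota(t)$ to all of $K$, locally uniformly in $z$. So the process is $M$-APS.

If $Y_t=\sum_jp_j(t)Z^j_t$ with $(Z^j)_j$ stationary, then $Y_{t+S}$ has the law of $(\sum_jp_j(t+s)Z^j_s)_{s\in S}$. This law depends continuously on the finitely many numbers $p_j(t+s)$, so $Y$ is $M$-APS. This covers the processes in (iii) and in Theorem 4.

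Both properties in (i) pass to uniform limits.

For the converses, fix $S$ and $R$. By Lemmas 6 and 7, it suffices to approximate a function (3) by exponents of processes of the required kind, uniformly in $t\in\mathbb R$ and $|z|\le R$. Below, $\delta>0$ is smaller than the distance between any two distinct points of $U$.

### (i) implies (ii)

Put $G_k=\sum_{x\in F}v_k(x)1_{[x,x+\delta)}$ and $b_k=a_k/\delta$. Then
$$\sum_sz_sG_k(s+y)=\sum_{u\in U}w_{k,u}(z)1_{[u,u+\delta)}(y),$$
and the intervals on the right are disjoint. Since $\psi(0)=0$, the expression
$$\sum_k\int\psi\Big(\sum_sz_sG_k(s+y)\Big)b_k(t-y)\,dy\tag{6}$$
equals (3) with $a_k(t-u)$ replaced by $\delta^{-1}\int_0^\delta a_k(t-u-y)\,dy$. By uniform continuity, we can fix $\delta$ so that (6) is as close to (3) as we wish.

Next mollify the $G_k$. The mollifications are uniformly bounded, are supported in a fixed compact set, and converge almost everywhere. By dominated convergence and the uniform continuity of $\psi$ on compact sets, (6) changes arbitrarily little, uniformly in $t$ and $|z|\le R$. So we may assume $G_k\in C_c^\infty$.

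Apply Lemma 8 to the $b_k$ and set
$$g=\sum_k\sum_{r\in E_k}G_k(\cdot-r).\tag{7}$$
Choose $D$ so large that the functions $y\mapsto\sum_sz_sG_k(s+y-r)$ have disjoint supports for distinct pairs $(k,r)$. Then (5) equals (6) with $b_k$ replaced by $\sum_{r\in E_k}\rho(\cdot-r)$. The difference tends to zero uniformly with the tolerance in Lemma 8. This proves (ii).

### (i) implies (iii)

Splitting each term of (3) into equal parts, we may assume $0\le a_k\le\delta$. For $0\le i\le n$, choose $h_{n,i}\in C_c^\infty((0,\delta))$ with values in $[0,1]$ and $\|h_{n,i}-1_{(0,i\delta/n)}\|_1\le1/n$. Define
$$H_n(a,y)=\sum_{i=0}^n\binom ni(a/\delta)^i(1-a/\delta)^{n-i}h_{n,i}(y),\qquad 0\le a\le\delta.$$
Then $0\le H_n\le1$. Bernstein approximation of the continuous map $a\mapsto1_{(0,a)}\in L^1$ shows that $H_n(a,\cdot)\to1_{(0,a)}$ in $L^1$, uniformly in $a$. Consequently
$$\int\psi(wH_n(a,y))\,dy\to a\psi(w),\tag{8}$$
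uniformly for $a\in[0,\delta]$ and bounded $w$.

Take $D>\operatorname{diam}U+\delta$ and put
$$f(t,y)=\sum_k\sum_{x\in F}v_k(x)H_n\big(a_k(t-x),\,y-x-kD\big).$$
Since $H_n$ is polynomial in its first argument, $Y_t=\int f(t,t-x)L(dx)$ has the form required in (iii). Also
$$\sum_sz_sf(t+s,s+y)=\sum_k\sum_{u\in U}w_{k,u}(z)H_n\big(a_k(t-u),\,y-u-kD\big),$$
and these summands have disjoint supports in $y$. So the exponent of $Y_{t+S}$ is
$$\sum_k\sum_{u\in U}\int\psi\big(w_{k,u}(z)H_n(a_k(t-u),y)\big)\,dy.$$
By (8), this converges uniformly to (3), which proves (iii).

### The Poisson driver

For $\psi(z)=e^{iz}-1$, the class $\mathcal C_L$ consists of all ID laws, by the density statement in Section 2. Conditions (i), (ii) and (iii) then become (a), (d) and (e). This completes the proof of Theorem 1. ∎

### Which drivers give all ID laws

The exponents of $\mathcal C_L$ form closed convex cones, stable under linear substitutions. So $\mathcal C_L$ contains all ID laws exactly when the one-dimensional cone contains $\psi_0(z)=e^{iz}-1$.

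Suppose $c_n\psi(a_nz)-ib_nz\to\psi_0(z)$ locally uniformly.

- If $(b_n)$ is unbounded, divide by $|b_n|$ along a subsequence. The cone then contains $iz$ or $-iz$, hence every drift, and hence $\psi_0$.
- If $(b_n)$ is bounded, the cone contains $\psi_0(z)+ibz$ for some $b$. It then contains $\lim_n(\psi_0(-nz)-ibnz)/n=-ibz$, and hence $\psi_0$.

For the converse, associate to a one-dimensional ID law its Khintchine measure $A\delta_0+x^2(1+x^2)^{-1}\nu(dx)$. ID laws converge if and only if these measures converge weakly and the corresponding drifts converge [GK, §19].

Let $m_v$ be the Khintchine measure of $\psi(v\,\cdot)$. If $\psi_0$ is in the cone, there are finite sums $\sum_kc_{nk}m_{v_{nk}}$ converging weakly to $\frac12\delta_1$. With $\ell(x)=|x-1|\wedge1$, it follows that
$$\frac{\sum_kc_{nk}\int\ell\,dm_{v_{nk}}}{\sum_kc_{nk}m_{v_{nk}}(\mathbb R)}\to0.$$
This quotient is a weighted average of the individual quotients. So we can choose $a_n$ among the $v_{nk}$ with $m_{a_n}\ne0$ and $\int\ell\,dm_{a_n}/m_{a_n}(\mathbb R)\to0$. For $c_n=1/(2m_{a_n}(\mathbb R))$ we get $c_nm_{a_n}\to\frac12\delta_1$. Choosing $b_n$ to match the drift finishes the proof of Theorem 3. ∎

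## 6. Proof of Theorem 2

Call a finite sum
$$V_t=\sum_{k=1}^N\sum_{x\in\Pi_k}G_k(t-x)$$
*composite* if $G_k\in C_c^\infty$ and the $\Pi_k$ are independent Poisson processes with $M$-a.p. rates $b_k\ge0$.

**Step 1: composite processes.** Suppose all $G_k$ are supported in $[-l,l]$, and put $J=[-l,T+l]$. The path $V_{t+[0,T]}$ is a fixed function of the restrictions of the $\Pi_k-t$ to $J$. By the usual coupling of Poisson processes, changing every rate by at most $\eta$ changes the law of this path by at most $2N|J|\eta$ in $\beta$.

It follows that composite processes are $M$-APS in path law. They are also ID. Both properties pass to limits, which proves the "if" part.

Now apply Lemma 8 with $D>|J|$. The $M$-shot noise with rate $\rho$ and response (7) is
$$Y_t=\sum_k\sum_{r\in E_k}\sum_{x\in\Pi+r}G_k(t-x).$$
For fixed $t$, the restrictions of the processes $\Pi+r$ to $t+J$ are independent, because they come from disjoint intervals. So $Y_{t+[0,T]}$ has the law of the composite path with rates $\sum_{r\in E_k}\rho(\cdot-r)$. Hence $d_T(V,Y)\le2N|J|\eta$.

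It therefore suffices to approximate $X$ in each $d_T$ by composite processes. Taking $T=n$ and accuracy $1/n$ then gives the sequence $Y^n$.

**Step 2: approximation on a lattice.** Choose a nonnegative $\chi\in C_c^\infty((-1,1))$ with $\sum_{j\in\mathbb Z}\chi(\cdot-j)=1$. For $h>0$, put
$$(I_hw)(t)=\sum_{x\in h\mathbb Z}\chi((t-x)/h)\,w_x.$$
The laws of $X_{t+[-1,T+1]}$ are relatively compact. By Prokhorov's theorem and Arzelà–Ascoli, their moduli of continuity tend to zero in probability, uniformly in $t$. Thus $d_T(X,I_hX)\to0$ as $h\to0$.

Apply Lemmas 6 and 7 with the Poisson driver and $S=h\mathbb Z\cap[0,T+2h]$. Here $F\subset h\mathbb Z$. Let $\xi_{k,x}$, $x\in h\mathbb Z$, be independent Poisson variables with means $a_k(x)$, and put
$$W_t=\sum_k\sum_{x\in h\mathbb Z}\xi_{k,x}v_k(t-x),\qquad t\in h\mathbb Z.$$
The exponent of $W_{t+S}$ is exactly (3). We can therefore arrange that $\beta(\mathcal L(W_{t+S}),\mathcal L(X_{t+S}))\le h$ for all $t\in h\mathbb Z$.

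If $x\in h\mathbb Z$ and $t\in[x,x+h)$, the path $(I_hw)_{t+[0,T]}$ is a $1$-Lipschitz function of $w_{x+S}$. So $V^h=I_hW$ satisfies
$$d_T(X,V^h)\le d_T(X,I_hX)+h\to0.\tag{9}$$
Moreover,
$$V^h_t=\sum_k\sum_{x\in h\mathbb Z}\xi_{k,x}G_k(t-x),\qquad G_k=I_hv_k\in C_c^\infty.$$
Think of $\xi_{k,x}$ as a number of points of type $k$ at the site $x$. It remains to move these points off the lattice.

**Step 3: the case $M\ne\{0\}$.** There are arbitrarily small $h$ with $2\pi/h\in M$. Fix one for which (9) is small. Displace the points independently, using a continuous probability density $\varphi$ supported in $[-\delta,\delta]$. We obtain independent Poisson processes with rates
$$b_k(t)=\sum_{x\in h\mathbb Z}a_k(x)\varphi(t-x).$$
A term $e^{i\lambda x}$ of $a_k$ contributes $e^{i\lambda t}$ times a continuous $h$-periodic function. Hence $b_k$ is $M$-a.p., and the displaced process is composite.

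For $\delta\le1$, its uniform distance from $V^h$ on $[t,t+T]$ is at most $\delta\max_k\|G_k'\|_\infty$ times the number of points in an interval of fixed length. The expectation of this number is bounded in $t$. Letting $\delta\to0$ finishes this case.

**Step 4: the case $M=\{0\}$.** Now the $a_k$ are constants, and the new rates must be constant too. Use Step 2 with $T+2$ in place of $T$, and put $J'=[-2,T]$. Then $V^h\to X$ in law in $C(J')$.

Fix a smooth probability density $\varphi$ supported in $[0,1]$, and let $h\le1$. Displace each point independently and uniformly in $[0,h]$. This gives homogeneous Poisson processes. Let $\widetilde V^h$ be the composite process built from them with responses $\varphi*G_k$.

For $0\le y\le h$, let $V^{h,y}$ be the part of the original process $V^h$ due to points whose displacement is at most $y$. The fundamental theorem of calculus, applied to each point, gives
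$$\widetilde V^h_t=(\varphi*V^h)(t-h)+\int_0^h(\varphi'*V^{h,y})(t-y)\,dy.$$
Since $V^{h,h}=V^h$, it follows that
$$\|\widetilde V^h-\varphi*V^h\|_{C[0,T]}\le2h\|\varphi'\|_1\sup_{0\le y\le h}\|V^{h,y}\|_{C(J')}.\tag{10}$$

Montgomery-Smith [MS] proved that there is an absolute constant $c$ such that partial sums $\Sigma_j$ of i.i.d. random vectors in any separable Banach space satisfy
$$P\Big(\max_{j\le n}\|\Sigma_j\|>cr\Big)\le c\,P(\|\Sigma_n\|>r).$$
The process $y\mapsto V^{h,y}$ is compound Poisson in $C(J')$, with final value $V^h$. Apply the inequality along dyadic partitions of $[0,h]$. Since $V^h$ converges in law, the supremum in (10) stays bounded in probability as $h\to0$.

Thus $\widetilde V^h\to\varphi*X$ in law in $C[0,T]$. Also $\varphi*X\to X$ in $C[0,T]$ as the support of $\varphi$ shrinks to $0$. Both $X$ and $\widetilde V^h$ are stationary, so approximation on this one window is approximation in $d_T$. ∎

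## 7. Proof of Theorem 4

Sufficiency was proved in Section 5. For necessity we use a version of Matheron's dead leaves model [M].

Fix $S$ and $\varepsilon>0$. By (2), choose $F$ with $|U\setminus U_0|/|U|<\varepsilon$. Take $\delta$ as in Section 5.

**A random trigonometric polynomial.** Use (P1), the convexity of $\beta$, and the density of finitely supported laws. They show that $\mathcal L(X_{y+F})$ is uniformly within $\varepsilon/2$ of a finite mixture $\sum_kc_k(y)\delta_{v_k}$ with $M$-a.p. weights.

On the probability space $[0,1]$, let $\xi^0(y)$ equal $v_k$ on the $k$th of consecutive intervals of lengths $c_k(y)$. The map $y\mapsto\xi^0(y)$ is $M$-a.p. in $L^1([0,1];\mathbb R^F)$. Approximating it uniformly, we get an $\mathbb R^F$-valued finite sum $\xi(y)=\sum_\lambda e^{i\lambda y}\xi_\lambda$, with nonrandom frequencies $\lambda\in M$, such that
$$\sup_y\beta\big(\mathcal L(\xi(y)),\mathcal L(X_{y+F})\big)<\varepsilon.\tag{11}$$

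**The approximating process.** Take a unit-rate Poisson process of points $(x,\tau)\in\mathbb R\times(0,\infty)$, marked by independent copies of $\xi$. A point *covers $t$ with offset $f\in F$* if $t-x\in[f,f+\delta)$. The offset is unique by the choice of $\delta$.

For each $t$, select the covering point with the least $\tau$. If it has mark $\xi$ and offset $f$, put
$$Y_t=\xi(t-f)_f=\sum_\lambda e^{i\lambda t}Z^\lambda_t,\qquad Z_t^\lambda=e^{-i\lambda f}(\xi_\lambda)_f.$$
The process $(Z^\lambda)_\lambda$ is stationary. It is $m$-dependent because its value at $t$ depends only on points with $x$ within a fixed distance of $t$. Taking real parts puts $Y$ in the required form.

**The error.** A point covers some time in $t+S$ exactly when $t-x\in[u,u+\delta)$ for some $u\in U$. Among these points, consider the one with the least $\tau$. Its index $u$ is uniform on $U$ and independent of its mark $\xi$.

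If $u\in U_0$, this point is selected at every time $t+s$, $s\in S$, with offset $s+u$. Then
$$Y_{t+S}=(\xi(t-u)_{s+u})_{s\in S}.$$
By (11), the conditional law of this vector given $u$ is within $\varepsilon$ of $\mathcal L(X_{t+S})$. Since $P(u\notin U_0)<\varepsilon$, we get $d_S(X,Y)\le3\varepsilon$. ∎

## 8. Proof of Theorem 5

Put $Z_t=\int_0^t\mu(s)\,ds$. Since $\mu$ has mean zero, $Z([0,n])$ is covered by $o(n)$ unit intervals. So there are integers $k_n$ for which the compact sets
$$B_n=\{s\in[0,n]:k_n\le Z_s\le k_n+1\}$$
have Lebesgue measure $|B_n|\to\infty$. Put $a_n=\min B_n$, $b_n=\max B_n$ and $f_n(s)=e^{k_n-Z_s}$. Then $f_n>0$ everywhere, and $e^{-1}\le f_n\le1$ on $B_n$.

Every solution satisfies the pathwise variation of constants formula [BM, Proposition 6.1]. Hence
$$I_n:=\int_{a_n}^{b_n}f_n\,dL=f_n(b_n)X_{b_n}-f_n(a_n)X_{a_n}.$$
If $\{X_t:t\ge0\}$ were tight, then $(I_n)$ would be tight. We show that it is not.

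If $L_t=\gamma t$ with $\gamma\ne0$, then $|I_n|\ge|\gamma||B_n|/e\to\infty$.

Otherwise $L_1$ is nondegenerate, so its exponent satisfies $\operatorname{Re}\psi(z)<0$ for $0<|z|\le z_0$, for some $z_0>0$. For such $z$, put
$$c(z)=\min_{1/e\le r\le1}\big(-\operatorname{Re}\psi(rz)\big)>0.$$
Since $\operatorname{Re}\psi\le0$ everywhere, (1) gives $|Ee^{izI_n}|\le e^{-c(z)|B_n|}\to0$. These characteristic functions are not equicontinuous at $0$, so $(I_n)$ is not tight. ∎
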